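# On the Complexity of the Orbit Problem in Every Target Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher-dimensional Orbit Problem asks whether the orbit of a vector $x$ under a matrix $A$ meets a subspace $V$. Chonev, Ouaknine and Worrell placed it in $\mathbf{NP}^{\mathbf{RP}}$ when $\dim V\le 3$. We lower this bound to $\mathbf{coRP}$ and extend it to every fixed value of $\dim V$, with no restriction on the size of $A$. In fact the problem is randomised fixed-parameter tractable in $\dim V$, and randomness is unnecessary when the eigenvalues have bounded degree. The case $\dim V\ge4$ and the deterministic statement use a height inequality of Baccetti, derived from recent work on Vojta's conjecture.

## 1. Introduction

Harrison [12] asked whether reachability between two states of a linear sequential machine is decidable. Kannan and Lipton [15] gave a polynomial-time algorithm, and proposed replacing the target point by a subspace. We study the *Orbit Problem* in this form:

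> The input $I$ consists of a matrix $A\in\mathbb Q^{m\times m}$, a vector $x\in\mathbb Q^m$ and a basis of a subspace $V\subseteq\mathbb Q^m$. Is there a *witness*, that is, some $n\in\mathbb N$ with $A^nx\in V$?

Write $t=\dim V$, and $\|I\|$ for the bit length of the input. For $t=m-1$ this is the Skolem Problem, which is $\mathbf{NP}$-hard [7]. Kannan and Lipton's question concerns small $t$ and arbitrary $m$. Chonev, Ouaknine and Worrell [9] showed that the problem is in $\mathbf{PTIME}$ for $t=1$ and in $\mathbf{NP}^{\mathbf{RP}}$ for $t\le3$. They prove an exponential bound on the least witness, guess a number below it, and check the guess with a randomised identity test.

We show that the guess can be eliminated, and that the restriction on $t$ can be dropped. For every fixed $t$ the Orbit Problem is in $\mathbf{coRP}$, and the degree of the polynomial bounding the running time does not depend on $t$. Affine targets are covered too, since an extra coordinate turns them into linear targets of one higher dimension. We do not obtain a deterministic polynomial-time algorithm in full generality; Section 7.3 identifies what is missing.

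An example shows how a small target helps. Let $A$ be multiplication by $X$ on $\mathbb Q[X]/(X^7-X-1)$, and let
$$x=1,\qquad V=\operatorname{span}\{1,X\}.$$
Then $0$, $1$ and $7$ are witnesses. Modulo $2$ the orbit runs through all $127$ non-zero vectors. In general this period is exponential in $m$, so one cannot afford to treat each residue class of exponents separately, as the usual $p$-adic method does. However, $V$ contains only three non-zero vectors modulo $2$. Our algorithm enumerates these vectors instead of the exponents. From each vector it builds polynomial congruences whose solutions reveal the binary digits of the isolated witnesses. It never solves the discrete logarithm problem that links the vector to a residue class.

### 1.1. Related work

Bacik, Ouaknine and Worrell [4] showed that searching for a zero of a linear recurrence below a bound given in binary is in $\mathbf{coRP}$ for each fixed order. Hence the Skolem Problem of order at most four is in $\mathbf{coRP}$. Their running time is exponential in the order, which in our setting is $m$. Section 5 builds on their digit-by-digit version of Skolem's $p$-adic method [21].

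Bacik and Varonka [5] proved the Orbit Problem decidable when $t\le2\log_3 d$, where $d$ is the inherent dimension of the orbit. In that range they obtain $\mathbf{NP}^{\mathbf{RP}}$ for bounded $t$, and $\mathbf{coRP}$ when $d$ is also fixed. Section 6.1 follows their strategy of eliminating dominant roots. It covers a smaller range, but gives a bound that is uniform in $t$.

In December 2026, effective forms of Vojta's conjecture for points of bounded degree were announced [2, 19]. Several proofs that the Skolem Problem is decidable appeared at the same time [2, 3, 11, 14, 16]. They compute the zero set of a recurrence, and so make the Orbit Problem decidable for all $t$. Section 6.2 uses their basic idea: in a vanishing sum of $n$-th powers, heights grow linearly in $n$ while the primes involved stay small. The underlying inequalities concern number fields of bounded degree, whereas our eigenvalues have degree up to $m$, so they do not by themselves give a polynomial running time for fixed $t$.

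## 2. Paper outline

Constants implied by $O(1)$ are absolute. Our *randomised algorithms* always accept positive instances, and reject negative ones with probability at least $1/2$. We prove four theorems.

**Theorem 2.1.** *There is a computable function $c$ such that every positive instance of the Orbit Problem has a witness $n\le c(t)\,2^{\|I\|^{O(1)}}$.*

**Theorem 2.2.** *There are computable functions $g$ and $g'$ with the following properties.*

1. *The Orbit Problem has a randomised algorithm with running time $g(t)\,\|I\|^{O(1)}$. In particular, it is in $\mathbf{coRP}$ for every fixed $t$.*
2. *If every eigenvalue of $A$ has a positive power of degree at most $D$ over $\mathbb Q$, then the problem can be solved deterministically in time $g'(t,D)\,\|I\|^{O(1)}$.*

**Theorem 2.3.** *Given an instance $I$ and an integer $N\ge1$ in binary, a randomised algorithm decides whether there is a witness $n\le N$ in time $2^t(\|I\|+\log N)^{O(1)}$.*

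**Theorem 2.4.** *Assume the randomised Exponential Time Hypothesis. Then there is $\varepsilon>0$ such that the factor $2^t$ in Theorem 2.3 cannot be replaced by $2^{\varepsilon t}$, and the function $g(t)$ in Theorem 2.2 cannot be $2^{\varepsilon t}$.*

Theorems 2.1 and 2.2 use one recent result as a black box: Baccetti's inequality, stated below as Theorem A.1. It comes from a preprint [3] which reports a Lean formalisation and relies on [19]. It enters only through Proposition 6.3. **Theorems 2.3 and 2.4, and membership in $\mathbf{coRP}$ for $t\le3$, do not depend on it.**

Section 3 restates the problem in a quotient of $\mathbb Q[X]$ and groups the eigenvalues into classes, two eigenvalues being equivalent if their ratio is a root of unity. Witnesses are then either *periodic* or *sporadic*.

The periodic witnesses form residue classes modulo an integer that may be exponentially large. Section 4 shows that there are only $2^t\|I\|^{O(1)}$ such residue classes, and computes them. Section 5 computes a short list containing all sporadic witnesses up to $N$. Both algorithms are deterministic. Randomness is used only to test the members of the list.

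Section 6 bounds the sporadic witnesses. If there are more than $3^{t-1}$ classes of eigenvalues, an elementary argument suffices. Otherwise a witness gives a vanishing sum in a number field whose degree is bounded in terms of $t$, and Baccetti's inequality applies. Section 7 assembles the proofs. The number-theoretic tools are collected in the Appendix.

## 3. Reduction

### 3.1. Normal form

We begin with a variant of the reduction in [9, Section 3]. Multiplying $A$ by a non-zero integer does not change the witnesses, so assume that $A$ is integral. Test the exponents $n<m$ directly and put $x'=A^mx$. If $x'=0$, then every $n\ge m$ is a witness.

Otherwise let $f$ be the monic polynomial of least degree with $f(A)x'=0$. It divides the characteristic polynomial of $A$, so $f\in\mathbb Z[X]$. Also $f(0)\ne0$, because $A$ is invertible on the image of $A^m$. The map $P\mapsto P(A)x'$ embeds
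$$R=\mathbb Q[X]/(f)$$
in $\mathbb Q^m$. If $W\subseteq R$ is the preimage of $V$, then $A^{m+n}x\in V$ exactly when $X^n\in W$. All of this takes polynomial time, and $\dim W\le\dim V$.

In Sections 3–6, an *instance* is therefore a pair $(f,W)$, with $f\in\mathbb Z[X]$ monic of degree $d\ge1$ and $f(0)\ne0$. A witness is an $n\in\mathbb N$ with $X^n\in W$. We write $t=\dim W$ and $\|I\|$ for the size of $(f,W)$. A quantity is *polynomial* if it is at most $\|I\|^{O(1)}$.

Fix a basis $\mathcal L$ of the linear forms on $R$ that vanish on $W$, chosen with integer coefficients of polynomial size in the basis $1,X,\dots,X^{d-1}$. Let $\mathbb A$ be the field of algebraic numbers, and put $R_{\mathbb A}=R\otimes\mathbb A$ and $W_{\mathbb A}=W\otimes\mathbb A$.

We also fix an embedding $\mathbb A\subseteq\overline{\mathbb Q}_2$. We write $v$ for the valuation with $v(2)=1$, and $\mathfrak m$ for the set of elements of positive valuation.

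### 3.2. Classes of roots

For roots $\lambda,\mu$ of $f$, write $\lambda\sim\mu$ if $\lambda/\mu$ is a root of unity. Let $L$ be the least common multiple of the orders of all such ratios. The automorphisms of $\mathbb A$ permute the equivalence classes, and $v$ is constant on each class.

Let $e_\lambda\in R_{\mathbb A}$ be the idempotent belonging to the root $\lambda$, and put $e_C=\sum_{\lambda\in C}e_\lambda$ for a class $C$. If $\lambda$ has multiplicity $k$, then
$$e_\lambda X^n=\lambda^ny_\lambda(n),\qquad\text{where}\quad y_\lambda(z)=\sum_{j<k}\binom zj(X/\lambda-1)^je_\lambda .$$
For $r\in\mathbb N$ define
$$y_{\lambda,r}(z)=\sum_{\mu\sim\lambda}(\mu/\lambda)^r\,y_\mu(z).$$
This polynomial depends only on $r\bmod L$. Its degree is less than $m_C$, the largest multiplicity of a root in the class $C$ of $\lambda$. We have
$$e_CX^n=\lambda^n\,y_{\lambda,r}(n)\qquad\text{whenever } n\equiv r\pmod L. \tag{1}$$

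**Lemma 3.1.** *The integer $L$ is computable in polynomial time, and the largest power of $2$ dividing it is at most $2d^4$. The polynomial $y_{\lambda,r}$ has coefficients in $R\otimes\mathbb Q(\lambda)$, and its size is polynomial, uniformly in $r$. It is computable in time polynomial in $\|I\|$ and the bit length of $r$.*

*Proof.* Factor $f$ over $\mathbb Q$ and then over $\mathbb Q(\lambda)$ [17]. Each irreducible factor over $\mathbb Q(\lambda)$ defines a field $\mathbb Q(\lambda,\mu)$ of degree at most $d^2$. If $\mu/\lambda$ is a root of unity, its order $k$ is at most $2d^4$ by (H4) of Appendix A.1, so it can be found by trial. This proves the claims about $L$.

The roots of such a factor together contribute to $y_{\lambda,r}$ the trace of $(\mu/\lambda)^{r\bmod k}\,y_\mu$ from $\mathbb Q(\lambda,\mu)$ to $\mathbb Q(\lambda)$. Given $r\bmod k$, this trace is computable in polynomial time. There are at most $d$ contributions. ∎

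### 3.3. Types of witnesses

Say that the class $C$ of $\lambda$ is *absorbed at $n$* if all coefficients of $y_{\lambda,n}$ lie in $W_{\mathbb A}$. A non-zero polynomial has finitely many roots, so (1) gives an equivalent condition:
$$\text{for some }M\ge1,\qquad e_CX^{n+Mq}\in W_{\mathbb A}\ \text{ for all }q\in\mathbb N. \tag{2}$$
Since $W$ is rational, the automorphisms of $\mathbb A$ permute the classes absorbed at $n$.

A witness $n$ is *periodic* if every class is absorbed at $n$, and *sporadic* otherwise. It is *split* if $e_CX^n\in W_{\mathbb A}$ for every class $C$. Periodic witnesses are split, and they form a union of residue classes modulo $L$. By Lemma 3.1, we can decide deterministically in polynomial time whether a number given in binary is a periodic witness, and whether it is a split witness.

**Lemma 3.2.** *Every split sporadic witness is at most $2^{\|I\|^{O(1)}}$.*

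*Proof.* Let $n$ be such a witness. For some $\lambda$ and some $\ell\in\mathcal L$, the polynomial $\ell(y_{\lambda,n}(z))\in\mathbb Q(\lambda)[z]$ is non-zero. It vanishes at $n$ by (1). Taking a coordinate in the power basis of $\mathbb Q(\lambda)$ shows that $n$ is a root of a non-zero rational polynomial of polynomial size. ∎

## 4. Periodic witnesses

We first count the periodic witnesses, and then use the count to keep an incremental search small.

**Lemma 4.1.** *The periodic witnesses form at most $2^{t+1}d^4$ residue classes modulo $L$.*

*Proof.* For each value $\sigma$ taken by $v$ on the roots of $f$, put $e_\sigma=\sum_{v(\lambda)=\sigma}e_\lambda$. This idempotent is fixed by the Galois group of $\mathbb Q_2$, so it lies in $R\otimes\mathbb Q_2$. Define
$$W_\sigma=(W\otimes\mathbb Q_2)\cap e_\sigma(R\otimes\mathbb Q_2).$$
The sum of these spaces is direct, so $\sum_\sigma\dim W_\sigma\le t$.

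Consider the vectors $(y(\lambda))_{v(\lambda)=\sigma}$ with $y\in W_\sigma$, and let $\Gamma_\sigma$ consist of those whose entries all have non-negative valuation. This is the unit ball of a normed $\mathbb Q_2$-space of dimension at most $\dim W_\sigma$. It is therefore a free $\mathbb Z_2$-module of at most that rank, and
$$\prod_\sigma|\Gamma_\sigma/2\Gamma_\sigma|\le2^t.$$

Let $n$ be a periodic witness. Since $e_\sigma$ is a sum of idempotents $e_C$, we have $e_\sigma X^n\in W_\sigma$. Hence
$$\gamma_\sigma(n)=\big(\lambda^n/2^{\lfloor\sigma n\rfloor}\big)_{v(\lambda)=\sigma}$$
lies in $\Gamma_\sigma$. Its entries have valuation less than $1$.

Suppose that two periodic witnesses $n,n'$ satisfy $\gamma_\sigma(n)\equiv\gamma_\sigma(n')\pmod{2\Gamma_\sigma}$ for all $\sigma$. Then the quotient of any two corresponding entries is $1$ modulo $\mathfrak m$. For $\lambda\sim\mu$, dividing the quotient at $\lambda$ by that at $\mu$ gives
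$$(\lambda/\mu)^{n-n'}\equiv1\pmod{\mathfrak m}.$$
A root of unity congruent to $1$ modulo $\mathfrak m$ has order a power of $2$. So $n\equiv n'$ modulo the odd part of $L$. There are thus at most $2^t$ residues modulo the odd part of $L$, and Lemma 3.1 bounds the remaining factor by $2d^4$. ∎

Write $f=g_1^{k_1}\cdots g_u^{k_u}$ with distinct monic irreducible $g_j\in\mathbb Z[X]$. Put $f_j=g_1^{k_1}\cdots g_j^{k_j}$, let $L_j$ be the integer $L$ belonging to $f_j$, and set $L_0=1$. Clearly $L_{j-1}$ divides $L_j$.

**Lemma 4.2.** *$L_j/L_{j-1}\le2d^4$.*

*Proof.* *Case I.* Some root $\lambda$ of $g_j$ is equivalent to a root $\mu$ of $f_{j-1}$. Let $k\le2d^4$ be the order of $\lambda/\mu$. Every root of $g_j$ is $\tau\lambda$ for an automorphism $\tau$, and it differs from the root $\tau\mu$ of $f_{j-1}$ by a $k$-th root of unity. Hence $L_j$ divides $kL_{j-1}$.

*Case II.* There is no such pair. Fix a root $\lambda$ of $g_j$, let $C$ be its class among the roots of $f_j$, and put $\nu=\prod_{\mu\in C}\mu$. Every automorphism fixing $\lambda$ preserves $C$, so $\nu\in\mathbb Q(\lambda)$. Thus $\lambda^{|C|}/\nu$ is a root of unity in $\mathbb Q(\lambda)$, of some order $k\le2d^2$.

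Each $\mu\in C$ is $\tau\lambda$ for an automorphism $\tau$, which preserves $C$ and so fixes $\nu$. Therefore $\mu^{|C|k}=\nu^k=\lambda^{|C|k}$. Every pair of equivalent roots of $g_j$ is conjugate to such a pair $(\lambda,\mu)$. Hence $L_j$ divides $|C|kL_{j-1}$, and $|C|k\le2d^3$. ∎

**Proposition 4.3.** *The residues modulo $L$ of the periodic witnesses can be listed deterministically in time $2^t\|I\|^{O(1)}$.*

*Proof.* Let $W_j$ be the image of $W$ in $\mathbb Q[X]/(f_j)$. The instance $(f_j,W_j)$ has polynomial size, and $\dim W_j\le t$. By (2), every periodic witness of $(f_j,W_j)$ is a periodic witness of $(f_{j-1},W_{j-1})$, for $j\ge2$.

Start with the single residue modulo $L_0=1$. At stage $j$, lift each listed residue to all possible residues modulo $L_j$, and keep those that are periodic witnesses of $(f_j,W_j)$. By Lemmas 4.1 and 4.2, each stage performs at most $2^{t+2}d^8$ polynomial-time tests. The list at stage $u$ is the one required. ∎

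## 5. Sporadic witnesses

In this section we compute a short list containing every sporadic witness up to $N$. The factor $2^t$ in the running time comes from working at the prime $2$, whether or not it divides $f(0)$. We must therefore deal first with roots of positive valuation.

### 5.1. Exposed witnesses

Call a witness $n$ *exposed* if some class of valuation $0$ is not absorbed at $n$.

**Lemma 5.1.** *In polynomial time one can compute at most $d^2$ instances $(f',W')$ with $\dim W'\le t$, each accompanied by integers $0\le r<b\le d$, with the following property. Every sporadic witness of $(f,W)$ equals $r+bn'$, where $n'$ is an exposed witness of one of these instances.*

*Proof.* The valuations of the roots of each $g_j$ can be read from its Newton polygon. For each valuation $\sigma=a/b$ of a root of $f$, written in lowest terms so that $b\le d$, proceed as follows.

Write $f=f_-f_+$, where $f_-$ is the product of those $g_j^{k_j}$ that have a root of valuation less than $\sigma$. Skip $\sigma$ if $f_+=1$. A root $\lambda$ belongs to $f_-$ exactly when some conjugate of $\lambda$ has valuation less than $\sigma$. So the roots of $f_-$ form a union of classes, as do those of $f_+$.

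Let $e\in R$ be the idempotent belonging to $f_+$, and let $f'$ be the minimal polynomial of
$$Y=eX^b/2^a$$
in the algebra $eR$. The characteristic polynomial of $Y$ on $eR$ has coefficients in $\mathbb Z[1/2]$, and its roots $\lambda^b/2^a$ are non-zero and have non-negative valuation. Hence $f'\in\mathbb Z[X]$ and $f'(0)\ne0$. Identify $\mathbb Q[X]/(f')$ with the subalgebra $\mathbb Q[Y]$ of $eR$. For each $r<b$, output $f'$ together with
$$W'=\{y\in\mathbb Q[Y]:X^ry\in W\}.$$
Since $X$ is invertible in $R$, we have $\dim W'\le t$.

Now let $n$ be a sporadic witness. Among the classes not absorbed at $n$, choose $C$ of least valuation $\sigma$. Every root of $f_-$ is conjugate to a root of smaller valuation, so its class is absorbed. Thus $C$ consists of roots of $f_+$, and $(1-e)X^n\in W$. It follows that $eX^n\in W$. Writing $n=r+bn'$, we get $Y^{n'}\in W'$.

The map $\lambda\mapsto\lambda^b/2^a$ induces a bijection from the classes of $f_+$ to those of $f'$, and corresponding classes have the same idempotent. The image of $C$ has valuation $0$. If it were absorbed at $n'$, then (2) would show that $C$ is absorbed at $n$. Hence $n'$ is exposed. ∎

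### 5.2. A bound on valuations

Let $M_0$ be the odd part of $L\prod_{i=1}^d(2^i-1)$. Let $2^\kappa$ be the least power of $2$ that is at least $2d$ and at least the largest power of $2$ dividing $L$. Put
$$M=2^\kappa M_0.$$
Then $L$ divides $M$, the integer $M$ has polynomially many bits, and $2^\kappa\le4d^4$.

The proof of the next lemma uses the Frobenius automorphism in the manner of Tate and Voloch [22].

**Lemma 5.2.** *If $\lambda\not\sim\mu$ and $v(\lambda)=0$, then $v(\lambda^M-\mu^M)\le\|I\|^{O(1)}$.*

*Proof.* If $v(\mu)>0$, the valuation is $0$. Otherwise put $\alpha=(\mu/\lambda)^{2^\kappa}$. This number has valuation $0$, degree at most $d^2$ and polynomial height, and it is not a root of unity. We must bound $v(\alpha^{M_0}-1)$.

Since $M_0$ is odd, the $M_0$-th roots of unity are pairwise incongruent modulo $\mathfrak m$. Hence $v(\alpha^{M_0}-1)=v(\alpha-\zeta)$ for one of them, $\zeta$. Choose an automorphism $\varphi$ of $\overline{\mathbb Q}_2$ over $\mathbb Q_2$ that lifts Frobenius, so that $\varphi(\zeta)=\zeta^2$. Then
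$$\beta=\varphi(\alpha)-\alpha^2=\varphi(\alpha-\zeta)-(\alpha-\zeta)(\alpha+\zeta)$$
satisfies $v(\beta)\ge v(\alpha-\zeta)$.

We have $\beta\ne0$, because $h(\varphi(\alpha))=h(\alpha)<h(\alpha^2)$. As $\beta$ has degree at most $d^4$ and polynomial height, (H2) bounds $v(\beta)$ by a polynomial. ∎

**Lemma 5.3.** *There is a bound $K_0=\|I\|^{O(1)}$ such that for every exposed witness $n$ there are $\ell\in\mathcal L$ and $0\le q<d$ with*
$$v\big(\ell(X^{n+Mq})\big)\le K_0.$$

*Proof.* Choose a root $\lambda_{C'}$ in each class $C'$. Let $C$ be a class of valuation $0$ that is not absorbed at $n$, and put $\lambda=\lambda_C$. Choose $\ell\in\mathcal L$ such that $\ell(y_{\lambda,n}(z))$ is a non-zero polynomial. Let $j$ be its degree and $\theta$ its leading coefficient. By (1),
$$u_q:=\ell(X^{n+Mq})=\sum_{C'}\lambda_{C'}^{\,n+Mq}\,\ell\big(y_{\lambda_{C'},n}(n+Mq)\big).$$

Let $E$ be the shift $q\mapsto q+1$, and apply to this sequence the operator
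$$(E-\lambda^M)^j\prod_{C'\ne C}(E-\lambda_{C'}^M)^{m_{C'}}.$$
It annihilates every summand except that of $C$. The value of the resulting sequence at $q=0$ is
$$\theta\,j!\,M^j\,\lambda^{n+Mj}\prod_{C'\ne C}(\lambda^M-\lambda_{C'}^M)^{m_{C'}}.$$
The valuation of this number is bounded by a polynomial independent of $n$. For $\theta$ this follows from Lemma 3.1 and (H2), and for the product from Lemma 5.2. Also $v(M)=\kappa$ and $v(\lambda)=0$.

The operator has degree less than $d$, and its coefficients are algebraic integers. So the number above is a combination of $u_0,\dots,u_{d-1}$ with coefficients of non-negative valuation, and some $u_q$ obeys the same bound. ∎

### 5.3. Listing the candidates

**Proposition 5.4.** *Given $N\ge1$, one can compute deterministically in time $2^t(\|I\|+\log N)^{O(1)}$ a list of integers containing every sporadic witness $n\le N$.*

*Proof.* By Lemma 5.1 it suffices to list the exposed witnesses up to $N$. Take $K_0\ge1$ to be an integer, let $B$ be the bit length of $N$, and put
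$$K=K_0(B+1)+1.$$
Put all integers $0\le n<dK$ on the list.

*Powers of $X$ modulo $2^K$.* The finite ring $\Lambda=\mathbb Z[X]/(f,2^K)$ is a product $\Lambda_0\times\Lambda_1$, where $X$ is nilpotent in $\Lambda_0$ and invertible in $\Lambda_1$. We have $X^d\in2\Lambda_0$, so $X^{dK}=0$ in $\Lambda_0$.

Over $\mathbb F_2$, every irreducible factor of $f$ other than $X$ divides $X^{M_0}-1$ and has multiplicity at most $d\le2^{\kappa-1}$. Hence $X^{M/2}\equiv1\pmod 2$ in $\Lambda_1$. Squaring gives $X^M\equiv1\pmod4$, and so $X^{2^KM}=1$ in $\Lambda_1$. Consequently
$$X^i=X^{i'}\text{ in }\Lambda\qquad\text{if } i,i'\ge dK\text{ and } i\equiv i'\pmod{2^KM}. \tag{3}$$
The identity element $\epsilon$ of $\Lambda_1$ equals $X^{dK2^KM}$, and can be computed by repeated squaring.

Choose integers $J,J'\ge dK$, with $(\|I\|+\log N)^{O(1)}$ bits, such that
$$J\equiv1,\quad J'\equiv0\pmod{M_0},\qquad\quad J\equiv0,\quad J'\equiv1\pmod{2^{\kappa+K}}.$$
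Since $M$ divides $2^\kappa J'$, we can compute $G\in\mathbb Z[X]/(f)$ with $X^{2^\kappa J'}=\epsilon+4G$ in $\Lambda$.

*The algorithm.* Compute a basis of the lattice $W\cap(\mathbb Z[X]/(f))$ by Hermite normal form. Let $w$ range over the $2^t$ sums of subsets of this basis, let $0\le r<2^\kappa$, and let $\ell\in\mathcal L$. For each triple $(w,r,\ell)$ form the integer polynomial
$$P(z)=\sum_{j<K}p_j\,z(z-1)\cdots(z-j+1),$$
where $0\le p_j<2^K$ and
$$p_j\equiv\frac{4^j}{j!}\;\ell\big(w^JX^{rJ'}G^j\big)\pmod{2^K}.$$
Here $4^j/j!$ is a $2$-adic integer divisible by $2^j$. Hence the coefficient of $z^i$ in $P$ is divisible by $2^i$.

Discard the triple if all coefficients of $P$ are divisible by $2^{K_0+1}$. Otherwise, in the notation of Appendix A.3, we have $a(P)\le K_0$, and the divisibility just noted gives $\delta(P)\le K_0$. Thus $a(P)+B\delta(P)<K$. By Lemma A.3 we can compute at most $K_0$ integers that include every $0\le z<2^B$ with $2^K\mid P(z)$. For each of them, add $r+2^\kappa z$ to the list. The running time is as claimed.

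*Correctness.* Let $n$ be an exposed witness with $dK\le n\le N$. The element $X^n$ lies in the lattice, so $w\equiv X^n\pmod2$ for one of our choices of $w$. Since $2^K\mid J$, it follows that $w^J=X^{nJ}$ in $\Lambda$. Let $r=n\bmod2^\kappa$, and take $\ell$ from Lemma 5.3.

Consider any $n'=n+Mq$ with $q\in\mathbb N$, and write $n'=r+2^\kappa z'$. The congruence $n'\equiv nJ+n'J'$ holds modulo both $M_0$ and $2^{\kappa+K}$. So by (3), in $\Lambda$,
$$X^{n'}=w^JX^{rJ'}(\epsilon+4G)^{z'}=w^JX^{rJ'}(1+4G)^{z'}.$$
The second equality holds because $w^J$ vanishes in $\Lambda_0$. Expanding by the binomial theorem gives
$$\ell(X^{n'})\equiv P(z')\pmod{2^K}.$$

For the value of $q$ given by Lemma 5.3, we obtain $v(P(z'))\le K_0$. So the triple $(w,r,\ell)$ is not discarded. For $q=0$ we obtain $2^K\mid P(z')$, where $0\le z'<2^B$. Hence $n$ is on the list. ∎

## 6. Bounds on witnesses

Let $s$ be the number of classes of roots of $f$. We assume $t\ge1$, since otherwise there are no witnesses.

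### 6.1. Many classes

Let $\mathbb K\subseteq\mathbb C$ be the splitting field of $f$. Given an absolute value on $\mathbb K$ and a set $\Sigma$ of roots, call a member of $\Sigma$ *dominant* if its absolute value is maximal in $\Sigma$. The use of complex conjugation in the next lemma goes back to the work on the Skolem Problem of order four [18, 23]; see also [5].

**Lemma 6.1.** *Let $\Sigma$ be a set of at least two pairwise inequivalent roots. For some absolute value on $\mathbb K$, at least $|\Sigma|/3$ members of $\Sigma$ are not dominant.*

*Proof.* Let $\Sigma_1$ be the set of dominant members for the complex modulus. We are done unless $|\Sigma_1|>2|\Sigma|/3$, in which case $|\Sigma_1|\ge2$. By (H3), some absolute value $|\cdot|_1$ is non-constant on $\Sigma_1$. Define $|y|_2=|\bar y|_1$.

The number $\lambda\bar\lambda$ is the same for all $\lambda\in\Sigma_1$, and hence so is $|\lambda|_1|\lambda|_2$. Therefore no member of $\Sigma_1$ maximises both absolute values over $\Sigma_1$. For one of the two, at least $|\Sigma_1|/2$ members of $\Sigma_1$ are not dominant. ∎

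**Proposition 6.2.** *If $s>3^{t-1}$, then every witness is at most $2^{\|I\|^{O(1)}}$.*

*Proof.* Let $w_1,\dots,w_t$ be the given basis of $W$, and put $a_\lambda=(w_1(\lambda),\dots,w_t(\lambda))$ for each root $\lambda$. If $n$ is a witness, then $\lambda^n$ is the scalar product of $a_\lambda$ with the coordinate vector of $X^n$ in this basis. So each $a_\lambda$ is non-zero, and every linear relation among the $a_\lambda$ also holds among the $\lambda^n$.

The *rank* of a set of roots will mean the rank of its vectors $a_\lambda$. Choose a non-empty set $\Sigma$ of pairwise inequivalent roots, of rank $\rho$, such that $|\Sigma|>3^{\rho-1}$ and $\rho$ is as small as possible. Such a set exists by hypothesis.

*Case I: $\rho=1$.* There are $\lambda\not\sim\mu$ with $a_\lambda=c_1a_\mu$, where $c_1$ has polynomial height. Then $(\lambda/\mu)^n=c_1$, so $n\,h(\lambda/\mu)=h(c_1)$. By (H3), $n$ is polynomial.

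*Case II: $\rho\ge2$.* Take an absolute value $|\cdot|_*$ from Lemma 6.1. More than $3^{\rho-2}$ members of $\Sigma$ are not dominant, so by minimality they have rank $\rho$. A dominant $\lambda$ therefore satisfies
$$a_\lambda=\sum_{i=1}^\rho c_ia_{\mu_i},$$
where the $\mu_i$ are not dominant and the $a_{\mu_i}$ are linearly independent. By Cramer's rule and (H1), the $c_i\in\mathbb K$ have polynomial height.

We have $1=\sum_ic_i(\mu_i/\lambda)^n$, so some term has absolute value at least $1/t$. For that term, (H2) gives
$$n\log|\lambda/\mu_i|_*\le\log t+d!\,h(c_i).$$
It remains to bound $\log|\lambda/\mu_i|_*$, which is positive, from below. If $|\cdot|_*$ is non-Archimedean, it is at least $(\log2)/d^2$. Otherwise $|\lambda/\mu_i|_*^2=\alpha\bar\alpha$ for a conjugate $\alpha$ of $\lambda/\mu_i$. The positive number $\alpha\bar\alpha-1$ has degree at most $d^4$ and polynomial height, so it is at least $2^{-\|I\|^{O(1)}}$ by (H2). ∎

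### 6.2. Small Galois orbits of classes

Even when there are few classes, the roots may have large degree. The point of the next proof is that the terms of a suitable vanishing sum nevertheless lie in a small field.

**Proposition 6.3.** *There is a computable function $c'$ with the following property. If every orbit of classes under the automorphisms of $\mathbb A$ has at most $D$ members, then every witness that is not split is at most $c'(t,D)\,\|I\|^{O(1)}$.*

*Proof.* Let $n\ge1$ be a witness that is not split. Let $C_1,\dots,C_s$ be the classes and choose $\lambda_i\in C_i$. Consider
$$U=\Big\{a\in\mathbb A^s:\ \sum_ia_i\,e_{C_i}X^n\in W_{\mathbb A}\Big\}.$$
The vectors $e_{C_i}X^n$ are linearly independent, so $\dim U\le t$. The space $U$ contains $(1,\dots,1)$, and it is a proper subspace of $\mathbb A^s$ because $n$ is not split.

Choose a non-zero linear form $\sum_{i\in S}b_ia_i$ vanishing on $U$ whose support $S$ is minimal. After renumbering and scaling, assume $1\in S$ and $b_1=1$. By minimality, the projection of $U$ to the coordinates in $S$ is exactly the hyperplane defined by this form. Hence $|S|\le t+1$, and
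$$\sum_{i\in S}b_i=0. \tag{4}$$

*The field.* An automorphism that preserves each $C_i$ with $i\in S$ also preserves this projection of $U$, and so fixes every $b_i$. These automorphisms form a subgroup of index at most $D^{t+1}$. Its fixed field $F$ therefore satisfies
$$b_i\in F,\qquad[F:\mathbb Q]\le D^{t+1},\qquad F\subseteq\mathbb Q(\lambda_i:i\in S).$$
By (H5), the logarithmic root discriminant $\delta_F$ is polynomial.

*The terms.* Put $c_i=b_i(\lambda_1/\lambda_i)^n$ for $i\in S$. By (1), multiplying the $i$-th coordinate by $\lambda_i^n$ carries $U$ to the kernel of the matrix
$$\big(\ell(y_{\lambda_i,n}(n))\big)_{\ell\in\mathcal L,\ i\le s}.$$
So $(c_i)$, extended by zeros, is a vector of minimal support in the row space of this matrix, and $c_1=1$. The entries of such a vector are, up to sign, quotients of minors. Lemma 3.1 and (H1) give
$$h(c_i)\le\|I\|^{O(1)}(1+\log n).$$

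Choose a minimal non-empty vanishing subsum of (4), indexed by $S'$. It has at least two terms. Fix $j\in S'$, and for $i\in S'$ put
$$x_i=b_i/b_j=(c_i/c_j)(\lambda_i/\lambda_j)^n\in F.$$
The roots of $f$ are units at all primes not dividing $f(0)$. So by (H6),
$$\operatorname{rad}_F(x_i)\le\log|f(0)|+2h(c_i/c_j).$$

*The inequality.* Apply Lemma A.2 with $k=(t+1)D^{t+1}$. It gives
$$h(x_i)\le C'(k)\,\|I\|^{O(1)}(1+\log n).$$
On the other hand, for $i\ne j$ we have $h(x_i)\ge n\,h(\lambda_i/\lambda_j)-h(c_i/c_j)$, and $h(\lambda_i/\lambda_j)\ge\|I\|^{-O(1)}$ by (H3). Therefore
$$n\le C'(k)\,\|I\|^{O(1)}(1+\log n).$$
Since $1+\log n\le2\sqrt n$, we conclude that $n\le C'(k)^2\|I\|^{O(1)}$. ∎

## 7. Complexity

### 7.1. Upper bounds

We pass to the normal form of Section 3.1, which shifts witnesses by $m$ and does not increase $t$. We may take all functions of $t$ and $D$ to be non-decreasing.

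*Proof of Theorem 2.1.* If there is a periodic witness, then there is one below $L$, and $L\le2^{\|I\|^{O(1)}}$. Split sporadic witnesses are bounded by Lemma 3.2. For the remaining witnesses, use Proposition 6.2 if $s>3^{t-1}$, and Proposition 6.3 with $D=3^{t-1}$ otherwise. ∎

*Proof of Theorem 2.3.* Proposition 4.3 finds the least periodic witness, if there is one. Proposition 5.4 lists candidates for the sporadic witnesses, and we keep those within the given bound. A candidate $n$ is a witness exactly when the integer
$$\sum_{\ell\in\mathcal L}\ell(X^n)^2$$
is zero. By repeated squaring, this integer is computed by an arithmetic circuit of size $(\|I\|+\log N)^{O(1)}$. Testing such a circuit for zero is in $\mathbf{coRP}$ [20]. Repeating each test a number of times logarithmic in the length of the list makes the total probability of a false acceptance at most $1/2$. ∎

*Proof of Theorem 2.2.* For (1), compute the bound of Theorem 2.1 and apply Theorem 2.3. The bit length of the bound is at most $\log_2c(t)+\|I\|^{O(1)}$.

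For (2), note that an automorphism fixing a positive power of $\lambda$ preserves the class of $\lambda$. So every orbit of classes has at most $D$ members. We look for each type of witness in turn.

- Periodic witnesses are found by Proposition 4.3.
- Split sporadic witnesses lie on the list of Proposition 5.4, with $N$ taken from Lemma 3.2. Whether a candidate is a split witness is tested deterministically, as in Section 3.3.
- All other witnesses are at most $c'(t,D)\|I\|^{O(1)}$ by Proposition 6.3. We test every exponent up to that bound in exact arithmetic. ∎

Two cases of Theorem 2.2(1) can be proved without Theorem A.1.

**Corollary 7.1.** *Independently of Theorem A.1, the Orbit Problem is in $\mathbf{coRP}$ on each of the following families:*

1. *all instances with $t\le3$;*
2. *all instances whose normal form has more than $3^{t-1}$ classes of roots, with $t$ unrestricted.*

*Proof.* By [9, Theorem 2.1], a positive instance with $t\le3$ has a witness at most $2^{\|I\|^{O(1)}}$. For the second family the same bound is Proposition 6.2, and moreover $2^t\le2\cdot3^{t-1}<2m$. In both cases Theorem 2.3 applies and takes polynomial time. ∎

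### 7.2. Lower bound

We use the cycles of prime length from the $\mathbf{NP}$-hardness proofs in [1, 7]. The additional point is that the target can be given dimension linear in the size of the formula, although the ambient dimension is larger.

*Proof of Theorem 2.4.* By the hypothesis and the sparsification lemma [13], there is $\varepsilon_0>0$ such that no bounded-error algorithm decides 3-SAT in time $2^{\varepsilon_0k}k^{O(1)}$, where $k$ is the number of variables plus twice the number of clauses.

A clause with literals $l_1,l_2,l_3$ is satisfied exactly when $l_1+l_2+l_3+\xi+\xi'=3$ for some fresh $\xi,\xi'\in\{0,1\}$. A formula thus becomes a linear system in $k$ unknowns $\xi_1,\dots,\xi_k\in\{0,1\}$.

Let $p_1,\dots,p_k$ be the first $k$ primes. Use coordinates $y_0$ and $y_{i,j}$, for $1\le i\le k$ and $0\le j<p_i$. Let $A$ fix $y_0$ and shift each block cyclically, from position $j$ to position $j+1$. Let $x$ have $y_0=y_{i,0}=1$ for all $i$, and all other entries zero. Define $V$ by the equations
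$$y_{i,j}=0\quad(j\ge2),\qquad y_{i,0}+y_{i,1}=y_0,$$
together with the linear system, in which $\xi_i$ is replaced by $y_{i,1}$ and constants are multiplied by $y_0$. A vector of $V$ is determined by $y_0$ and the $y_{i,1}$, so $t\le k+1$.

Now $A^nx\in V$ exactly when the residues $n\bmod p_i$ all lie in $\{0,1\}$ and solve the system. By the Chinese Remainder Theorem, the formula is satisfiable exactly when there is a witness, and in that case there is one below $N=p_1\cdots p_k$. Both $\|I\|$ and $\log N$ are polynomial in $k$, so we may take $\varepsilon=\varepsilon_0$. ∎

### 7.3. The remaining use of randomness

We have not shown that the Orbit Problem is in $\mathbf{PTIME}$ for every fixed $t$, nor even for $t=2$. Randomness is needed only to test large candidates that are not split, in instances with large Galois orbits of classes.

One improvement to Lemma A.2 would remove it. Suppose that, for each fixed number of terms, the constant in that lemma could be taken polynomial in $[F:\mathbb Q]$. In Proposition 6.3 we always have $[F:\mathbb Q]\le d^{t+1}$. All witnesses that are not split would then be polynomially bounded for fixed $t$, and the proof of Theorem 2.2(2) would give $\mathbf{PTIME}$ with no condition on the eigenvalues. We do not know whether this stronger inequality holds.

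## Appendix A. Mathematical techniques

### A.1. Heights and discriminants

We write $h$ for the absolute logarithmic Weil height. Absolute values on number fields are normalised to extend the usual or a $p$-adic absolute value on $\mathbb Q$. For a number field $F$ and $x\in F^\times$, put
$$\delta_F=\frac{\log|\operatorname{disc}F|}{[F:\mathbb Q]},\qquad\operatorname{rad}_F(x)=\frac1{[F:\mathbb Q]}\sum_{\operatorname{ord}_{\mathfrak p}x\ne0}\log N\mathfrak p .$$
We use the following standard facts; see [8, Chapter 1 and Appendix B].

**(H1)** Conjugates have equal heights. We have $h(\alpha^n)=|n|h(\alpha)$, $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha_1+\dots+\alpha_k)\le\log k+\sum_ih(\alpha_i)$. The height of a $k\times k$ determinant is at most $\log k!$ plus the sum of the heights of its entries.

**(H2)** If $\alpha\ne0$ has degree $k$, then $\big|\log|\alpha|_*\big|\le k\,h(\alpha)$ for every absolute value $|\cdot|_*$.

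**(H3)** If $\alpha\ne0$ has degree $k$ and is not a root of unity, then $h(\alpha)\ge c_0/k^4$, for an absolute constant $c_0>0$. For algebraic integers this follows from [6], and for other numbers $h(\alpha)\ge(\log2)/k$. In particular, $|\alpha|_*\ne1$ for some absolute value.

**(H4)** A root of unity of degree at most $k$ has order at most $2k^2$.

**(H5)** If $F$ is contained in the compositum of $F_1,\dots,F_k$, then $\delta_F\le\sum_i\delta_{F_i}$. For an algebraic integer $\lambda$, the discriminant of $\mathbb Q(\lambda)$ divides that of the minimal polynomial of $\lambda$.

**(H6)** Suppose $x=\gamma\alpha\in F^\times$, where $\gamma,\alpha\in\mathbb A$ and $\alpha$ is a unit at all primes not dividing the non-zero integer $u$. Then $\operatorname{rad}_F(x)\le\log|u|+2h(\gamma)$. In particular, $\operatorname{rad}_F(x)\le2h(x)$.

To see (H6), note that the primes dividing $u$ contribute at most $\log|u|$. Any other prime $\mathfrak p$ contributes at most $\big|\log|x|_{\mathfrak p}\big|$ times its weight $[F_{\mathfrak p}:\mathbb Q_p]/[F:\mathbb Q]$. At every place of $F(\gamma)$ above $\mathfrak p$, the numbers $x$ and $\gamma$ have the same absolute value. Finally, the weighted sum of $\big|\log|\gamma|_*\big|$ over all places is $2h(\gamma)$.

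### A.2. Vanishing sums

The following is the case of an exact zero in [3, Theorem 2.1].

**Theorem A.1** (Baccetti). *There is a computable function $C:\mathbb N\to\mathbb N$ with the following property. Let $F$ be a number field of degree at most $k$, let $1\le u\le k$, and let $x_1,\dots,x_u\in F^\times$ have sum zero. Suppose that $H\ge0$ satisfies $h(x_i)\le kH$ for all $i$, and $h(x_i/x_j)\ge H$ for all $i\ne j$. Then*
$$H\le C(k)\Big(1+\delta_F+\sum_i\operatorname{rad}_F(x_i)\Big).$$

This statement requires all the ratios to have comparable heights. In Proposition 6.3 they may differ by a factor depending on $\|I\|$, which we cannot allow to enter the function $C$. We remove the requirement by merging nearby terms.

**Lemma A.2.** *There is a computable function $C'$ with the following property. Let $[F:\mathbb Q]\le k$ and $2\le u\le k$. Suppose that $x_1,\dots,x_u\in F^\times$ have sum zero, that no non-empty proper subsum vanishes, and that one of the $x_i$ equals $1$. Then*
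$$\max_ih(x_i)\le C'(k)\,\Omega,\qquad\text{where}\quad\Omega=1+\delta_F+\sum_i\operatorname{rad}_F(x_i).$$

*Proof.* Assume $C\ge1$, and define
$$k_0=k,\qquad k_{j+1}=16k^2k_j\,C(4k_j),\qquad C'(k)=k\cdot k_{k^2}.$$
Let $\Delta=\max_{i,l}h(x_i/x_l)$. This bounds every $h(x_i)$, and we may assume $\Delta>C'(k)$.

The intervals $(\Delta/k_{j+1},\Delta/k_j]$ for $0\le j<k^2$ are disjoint, so one of them contains none of the numbers $h(x_i/x_l)$. Fix such a $j$, and put
$$\eta=\Delta/k_{j+1},\qquad H=\Delta/(2k_j)=8k^2C(4k_j)\,\eta .$$
Then $\eta\ge k$, and no $h(x_i/x_l)$ lies in $(\eta,2H]$. Since $2\eta\le2H$, the relation $h(x_i/x_l)\le\eta$ is an equivalence relation on the indices. It has at least two blocks, because $\Delta>\eta$.

For each block $T$, let $y_T=\sum_{l\in T}x_l$. This is a proper subsum, so it is non-zero. Choosing $i\in T$, we can write $y_T=x_i\beta_T$ with
$$h(\beta_T)\le\log k+k\eta\le2k\eta.$$
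Hence, for distinct blocks $T$ and $T'$,
$$h(y_T/y_{T'})\ge2H-4k\eta\ge H,\qquad h(y_T)\le\Delta+2k\eta\le4k_jH.$$
By (H6), also
$$\sum_T\operatorname{rad}_F(y_T)\le\sum_i\operatorname{rad}_F(x_i)+4k^2\eta.$$

The $y_T$ have sum zero, so Theorem A.1 with parameter $4k_j$ gives
$$H\le C(4k_j)(\Omega+4k^2\eta)=C(4k_j)\,\Omega+H/2.$$
Therefore $\Delta=2k_jH\le4k_jC(4k_j)\,\Omega\le C'(k)\,\Omega$. ∎

### A.3. Roots modulo powers of two

Write a non-zero $P\in\mathbb Z[z]$ as $2^{a(P)}Q$ with $Q\not\equiv0\pmod2$, and let $\delta(P)$ be the degree of $Q$ modulo $2$. The next lemma is an elementary version of the search in [4].

**Lemma A.3.** *Given $P$ and $B$, one can compute, in time polynomial in $B$ and the size of $P$, a set of at most $\delta(P)$ integers that contains every integer $0\le z<2^B$ with $v(P(z))>a(P)+B\delta(P)$.*

*Proof.* For $i\in\{0,1\}$, let $P_i(z)=P(i+2z)$, and let $k_i$ be the multiplicity of $i$ as a root of $Q$ modulo $2$. In $Q(i+2z)$, the coefficient of $z^{k_i}$ has valuation exactly $k_i$, and all higher coefficients have larger valuation. Hence
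$$a(P_i)\le a(P)+k_i,\qquad\delta(P_i)\le k_i,\qquad k_0+k_1\le\delta(P).$$

Iterate this construction to depth $B$, deleting every node with $\delta=0$. A node at depth $j$ is a polynomial $P(z_0+2^jz)$ with $0\le z_0<2^j$. The values of $\delta$ at any one depth sum to at most $\delta(P)$, so at most $\delta(P)$ nodes survive at each depth.

At a deleted node, the polynomial has the same valuation at every integer, and this valuation is at most $a(P)+B\delta(P)$. So every integer we seek is the $z_0$ of a surviving node at depth $B$. ∎
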